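\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\leg}[1]{\left(\frac{#1}{p}\right)}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[Sun's permutation of quadratic residues]{The sign of Sun's permutation of quadratic residues via an involution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a prime $p\equiv3\pmod4$, Z.-W. Sun found the sign of the permutation that sorts the least positive residues of $1^2,\ldots,((p-1)/2)^2$ modulo $p$. His proof rests on Gauss sums and Galois theory. Using only Wilson's theorem and the involution $(x,y)\mapsto(y,x)$, we show that this permutation has the same parity as the number of positive integers $x<p/2$ for which both $x$ and $2x$ are quadratic nonresidues. Sun's formula follows immediately, and for $p\equiv3\pmod8$ no class number formula is needed. One further count gives his evaluation of the accompanying cosecant and cotangent products for every odd prime.
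\end{abstract}

\subjclass[2020]{Primary 11A15, 05A05; Secondary 11R29, 33B10}
\maketitle

\section{Introduction}

An inversion of a list $r_1,\ldots,r_n$ of distinct real numbers is a pair $(j,k)$ with $j<k$ and $r_j>r_k$. The permutation that sorts the list has the same parity as the number of inversions. Throughout, $p=2n+1$ is an odd prime and $a$ is an integer prime to $p$. We write $\{x\}_p$ for the least nonnegative residue of $x$ modulo $p$, and $(\frac{\cdot}{p})$ for the Legendre symbol. The class numbers of $\mathbb Q(\sqrt{\pm p})$ are denoted by $h(\pm p)$, and $\ve_p>1$ is the fundamental unit of $\mathbb Q(\sqrt p)$.

By a classical lemma of Zolotarev, the permutation sorting $\{a\}_p,\{2a\}_p,\ldots,\{(p-1)a\}_p$ has sign $(\frac ap)$. Sun \cite{S19} considered the analogous question for squares. Put
\begin{align*}
s_a(p)&=|\{(j,k):\ 1\le j<k\le n\ \text{and}\ \{aj^2\}_p>\{ak^2\}_p\}|,\\
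t(p)&=|\{(j,k):\ 1\le j<k\le n\ \text{and}\ \{k^2-j^2\}_p>p/2\}|,\\
S_p&=\prod_{1\le j<k\le n}(\{k^2\}_p-\{j^2\}_p),
\end{align*}
and $s(p)=s_1(p)$. For $p\equiv3\pmod4$, Sun obtained the parities of $s(p)$ and $t(p)$ from a product of differences of $p$th roots of unity. His evaluation of that product uses the sign of the quadratic Gauss sum, the Galois group of the cyclotomic field, Dirichlet's class number formula and a congruence of Mordell. He suggested in \cite[Remark 1.2]{S19} that the evenness of $s(p)$ for $p\equiv3\pmod8$ might be proved combinatorially.

A second proof of the formula for $(-1)^{s(p)}$ can be assembled from the work of Wang and Wu \cite[Theorem 1.4 and the proof of Theorem 1.5]{WW}. It factors the permutation through the auxiliary list $\{k(\frac kp)\}_p$ $(1\le k\le n)$. The sign of one factor comes from the weighted sum $\sum_{k=1}^nk(\frac kp)$, which they evaluate by combining two forms of the class number formula. The sign of the other comes from the value of $\prod_{j<k}(j^2+k^2)$ modulo $p$, or from a primitive root and the Jacobi symbol version of Zolotarev's lemma (see Huang \cite[Section 4]{H}, and Chen and Liu \cite[Lemma 4.2]{CL}).

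We need neither the cyclotomic product nor the factorization. They are replaced by the following congruence, which has a short direct proof.

\begin{theorem}\label{T1}
Suppose that $p\equiv3\pmod4$, and let $B$ be the set of integers $x\in\{1,\ldots,p-1\}$ with $(\frac{ax}p)=-1$. Then
\begin{equation}\label{key}
s_a(p)\equiv|\{x\in B:\ 2x\in B\}|\pmod2.
\end{equation}
\end{theorem}

\begin{remark}
The integer $2x$ in \eqref{key} is not reduced modulo $p$. When $p\equiv3\pmod8$, the set on the right is empty because $(\frac2p)=-1$. This gives a proof of the kind Sun suggested.
\end{remark}

For $p\equiv3\pmod4$, set
\[
\delta_a=\begin{cases}1&\text{if}\ p\equiv3\pmod8,\\
(-1)^{(h(-p)+1)/2}(\frac ap)&\text{if}\ p\equiv7\pmod8.\end{cases}
\]
Theorem \ref{T1} leads to the whole of Sun's main theorem.

\begin{theorem}[Sun {\cite[Theorem 1.4]{S19}}]\label{T2}
{\rm (i)} For $p\equiv3\pmod4$,
\begin{equation}\label{signs}
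\sign(S_p)=(-1)^{s(p)}=(-1)^{t(p)}=\delta_1.
\end{equation}

{\rm (ii)} For $p\equiv3\pmod4$,
\begin{equation}\label{three}
\begin{aligned}
\prod_{1\le j<k\le n}\csc\pi\frac{a(k^2-j^2)}p
&=\prod_{1\le j<k\le n}\left(\cot\pi\frac{aj^2}p-\cot\pi\frac{ak^2}p\right)\\
&=\delta_a\left(\frac{2^{p-1}}p\right)^{(p-3)/8}.
\end{aligned}
\end{equation}
For $p\equiv1\pmod4$,
\begin{equation}\label{one}
\begin{aligned}
&(-1)^{(a-1)(p-1)/4}\prod_{1\le j<k\le n}\csc\pi\frac{a(k^2-j^2)}p\\
&\qquad=\ve_p^{-(\frac ap)h(p)(p-1)/2}\prod_{1\le j<k\le n}\left(\cot\pi\frac{aj^2}p-\cot\pi\frac{ak^2}p\right)\\
&\qquad=\pm\left(\frac{2^{p-1}}p\right)^{(p-3)/8}\ve_p^{-(\frac ap)h(p)/2}.
\end{aligned}
\end{equation}
\end{theorem}

\begin{remark}
The only non-elementary result used below is Dirichlet's class number formula. It serves just to rewrite one explicit count in terms of $h(-p)$, and one explicit product in terms of $\ve_p^{h(p)}$.
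\end{remark}

The cyclotomic product from which Sun started is now a consequence.

\begin{corollary}[cf. {\cite[Theorem 1.3(ii)]{S19}}]\label{C1}
Suppose that $p>3$, and put $V=\prod_{1\le j<k\le n}(\zeta^{aj^2}-\zeta^{ak^2})$ with $\zeta=e^{2\pi i/p}$. Then
\begin{alignat*}{2}
V&=\delta_a(i\sqrt p)^{(p-3)/4}&\quad&\text{if}\ p\equiv3\pmod4,\\
V^2&=(-1)^{(p-1)/4}p^{(p-3)/4}\ve_p^{(\frac ap)h(p)}&&\text{if}\ p\equiv1\pmod4.
\end{alignat*}
\end{corollary}

Section 2 contains the proof of Theorem \ref{T1}. Theorem \ref{T2} and Corollary \ref{C1} are derived in Section 3.

\section{Proof of Theorem \ref{T1}}

The next congruence is part of \cite[(1.5)]{S19}; we include a short proof.

\begin{lemma}\label{wilson}
If $p\equiv3\pmod4$, then $\prod_{1\le j<k\le n}(k^2-j^2)\equiv1\pmod p$.
\end{lemma}

\begin{proof}
Since $\prod_{j=1}^{k-1}(k-j)(k+j)=(2k-1)!/k$, the product equals $1!\,3!\cdots(p-2)!/n!$. As $n$ is odd, the denominator cancels the middle factor of the numerator. The other factors form pairs $m!\,(p-1-m)!$ with $m$ odd, and Wilson's theorem gives
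\[
m!\,(p-1-m)!\equiv(-1)^m(p-1)!\equiv1\pmod p.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $\psi(x)=(\frac{ax}p)$ and $r_k=\{ak^2\}_p$. The set $A=\{r_1,\ldots,r_n\}$ consists of the $x\in\{1,\ldots,p-1\}$ with $\psi(x)=1$. Since $\psi(-x)=-\psi(x)$, we have $B=\{p-u:\ u\in A\}$.

The differences $r_k-r_j$ with $j<k$ are the differences $v-u$ with $u<v$ in $A$, except that $s_a(p)$ of them are negated. Also $\psi(r_k-r_j)=(\frac{k^2-j^2}p)$. So Lemma \ref{wilson} gives
\[
1=\prod_{1\le j<k\le n}\psi(r_k-r_j)=(-1)^{s_a(p)}\prod_{\substack{u,v\in A\\u<v}}\psi(v-u).
\]
Thus $s_a(p)$ has the same parity as the number of pairs $u<v$ in $A$ with $v-u\in B$. The substitution $x=v-u$, $y=p-v$, under which $x+y=p-u$, maps these pairs bijectively onto
\[
T=\{(x,y):\ x\in B,\ y\in B\ \text{and}\ x+y\in B\}.
\]
The involution $(x,y)\mapsto(y,x)$ pairs off all elements of $T$ other than those with $x=y$, and \eqref{key} follows.
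\end{proof}

\begin{remark}
Reading the sign of a permutation from a product of differences modulo $p$ is a standard device. Wu \cite{W} applied it to the present permutation for $p\equiv1\pmod4$. The closest argument to ours that we know is in Sun's later paper \cite[Section 3]{S24}. There the interchange of $x$ and $y$ is applied to certain pairs with $x+y\le n$, and it leads to the parity of the sum $s_a(p)+s_b(p)$ for $(\frac{ab}p)=-1$, but not to that of either summand.
\end{remark}

\section{Proofs of Theorem \ref{T2} and Corollary \ref{C1}}

We use the class number formula in the following form (see \cite[Chapter 5, Section 4]{BS}).

\begin{lemma}[Dirichlet]
We have
\begin{alignat}{2}
\sum_{x=1}^n\leg x&=h(-p)&\quad&\text{if}\ p\equiv7\pmod8,\label{imag}\\
\prod_{x=1}^{p-1}\left(\sin\frac{\pi x}p\right)^{(\frac xp)}&=\ve_p^{-2h(p)}&&\text{if}\ p\equiv1\pmod4.\label{real}
\end{alignat}
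\end{lemma}

Let $C_a$ be the product of cotangent differences in Theorem \ref{T2}, and put
\[
D_a=\prod_{1\le j<k\le n}\sin\pi\frac{a(k^2-j^2)}p,\qquad P_a=\prod_{k=1}^n\sin\pi\frac{ak^2}p.
\]
We keep two simple observations from \cite[Section 4]{S19}. First, since $\sin(\beta-\alpha)=(\cot\alpha-\cot\beta)\sin\alpha\sin\beta$ and each index lies in $n-1$ pairs,
\begin{equation}\label{DCP}
D_a=C_aP_a^{n-1}.
\end{equation}
Second, $\cot\pi x$ and $\sin2\pi x$ have period $1$. On $(0,1)$ the former is decreasing, and the latter is negative exactly when $x>1/2$. Hence
\begin{equation}\label{read}
\sign(C_a)=(-1)^{s_a(p)}\quad\text{and}\quad\sign(D_2)=(-1)^{t(p)}.
\end{equation}

The absolute values can be found for all odd primes at once.

\begin{lemma}\label{size}
Let $\lambda=\sqrt p/2^n$. Let $\eta=1$ if $p\equiv3\pmod4$, and $\eta=\ve_p^{-(\frac ap)h(p)}$ if $p\equiv1\pmod4$. Then
\[
|P_a|=\lambda\eta\quad\text{and}\quad D_a^2=\lambda^{n-1}\eta^{-1}.
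\]
\end{lemma}

\begin{proof}
The function $f(x)=|\sin(\pi ax/p)|=|1-e^{2\pi iax/p}|/2$ is even and has period $p$. Evaluating $1+z+\cdots+z^{p-1}$ at $z=1$ shows that $\prod_{x=1}^{p-1}f(x)=\lambda^2$. Therefore
\[
P_a^2=\prod_{x=1}^{p-1}f(x)^{1+(\frac xp)}=\lambda^2\prod_{x=1}^{p-1}f(x)^{(\frac xp)}=\lambda^2\eta^2.
\]
In the last step, the factors at $x$ and $p-x$ cancel if $p\equiv3\pmod4$; otherwise we take $\{ax\}_p$ as the new variable and use \eqref{real}.

Now multiply $f(y^2-x^2)$ over all pairs $(x,y)$ of residues modulo $p$ with $x^2\not\equiv y^2$. For each $d\not\equiv0$, the congruence $(y-x)(y+x)\equiv d$ has exactly $p-1=2n$ solutions, so the product is $\lambda^{4n}$. On the other hand, the pairs $(\pm j,\pm k)$ and $(\pm k,\pm j)$ with $1\le j<k\le n$ contribute $D_a^8$, and the pairs $(0,\pm k)$ and $(\pm k,0)$ with $1\le k\le n$ contribute $P_a^4$. Thus $D_a^2|P_a|=\lambda^n$, which gives the second formula.
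\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By Lemma \ref{size} and \eqref{DCP},
\begin{equation}\label{both}
\frac1{|D_a|}=\left(\frac{2^{p-1}}p\right)^{(p-3)/8}\eta^{1/2}
\quad\text{and}\quad
\eta^nC_a=\frac{\sign(P_a)^{n-1}}{D_a}.
\end{equation}

\emph{Case} 1. $p\equiv3\pmod4$.

If $p\equiv3\pmod8$, the set in \eqref{key} is empty. If $p\equiv7\pmod8$, then $(\frac2p)=1$, so that set is $B\cap\{1,\ldots,n\}$. By \eqref{imag} it has $(n-(\frac ap)h(-p))/2$ elements, where $n\equiv3\pmod4$. This number has the parity of $(h(-p)+1)/2$ when $(\frac ap)=1$, and the opposite parity otherwise. For both classes of $p$, Theorem \ref{T1} therefore gives
\[
(-1)^{s_a(p)}=\delta_a.
\]
As $n$ is odd and $\eta=1$, it follows from \eqref{both} and \eqref{read} that $1/D_a=C_a=\delta_a(2^{p-1}/p)^{(p-3)/8}$, which is \eqref{three}. Moreover, $\sign(S_p)=(-1)^{s(p)}=\delta_1$ and $(-1)^{t(p)}=\sign(D_2)=\delta_2=\delta_1$, which is \eqref{signs}.

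\emph{Case} 2. $p\equiv1\pmod4$.

We have $\sign(P_a)=(-1)^m$ with $m=\sum_{k=1}^n\lfloor ak^2/p\rfloor$. Since $(\frac{-1}p)=1$, the numbers $\{ak^2\}_p$ fall into $n/2$ pairs with sum $p$. Exactly $n/2$ of the integers $1,\ldots,n$ are odd, so
\[
m\equiv pm=a\sum_{k=1}^nk^2-\frac{pn}2\equiv(a-1)\frac n2\pmod2.
\]
As $n-1$ is odd, $\sign(P_a)^{n-1}=(-1)^{(a-1)(p-1)/4}$, and \eqref{both} becomes \eqref{one}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
We have $\sum_{k=1}^nk^2=pM$, where $M=(p^2-1)/24$ is an integer. The identity $\zeta^x-\zeta^y=-2i\,e^{\pi i(x+y)/p}\sin(\pi(y-x)/p)$ then yields
\[
V=(-1)^{a(n-1)M}(-2i)^{n(n-1)/2}D_a.
\]
If $n$ is odd, then $(-i)^{n(n-1)/2}=i^{(n-1)/2}$, and $D_a=\delta_a\lambda^{(n-1)/2}$ by \eqref{three}. So $V=\delta_a(i\sqrt p)^{(n-1)/2}$. If $n$ is even, Lemma \ref{size} gives $V^2=(-1)^{n/2}p^{(n-1)/2}\eta^{-1}$.
\end{proof}

\end{document}
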